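\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\def\A{\mathcal A}
\def\Id{{\rm Id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{frontmatter}

\title{Unavoidable sets with symmetries: \\ Mykkeltveit's theorem for reverse complement and reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mykkeltveit, the smallest unavoidable sets of words of length $n$ over $k$ letters have as many elements as there are necklaces. We decide for every group of symmetries whether such a set can be invariant under the group. For $n\geq 3$ and a nontrivial group, this happens exactly when $n$ is even and the group is generated by a reverse complement, as on the DNA alphabet. The set is explicit. For odd $n$, closure under reverse complement costs at most $\frac12k^{(n+1)/2}$ additional words. If words are counted up to reversal, the minimum equals the number of bracelets for every $n$. For an arbitrary group, the least density of an invariant unavoidable set is $1/n$ or $1/(n-1)$, up to an exponentially small error.
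\end{abstract}

\begin{keyword}
unavoidable set \sep decycling set \sep de Bruijn graph \sep antimorphism \sep palindrome \sep reverse complement
\MSC 68R15 \sep 05C20
\end{keyword}

\end{frontmatter}

\section{Introduction}

A set of finite words is unavoidable if every infinite word has a factor in it. The question of how few words of a fixed length $n$ suffice goes back to Sch\"utzenberger \cite{Sch}. Over an alphabet of $k$ letters, one needs a word from every conjugacy class, or necklace, and there are
\begin{equation}\label{eq:necklaces}
N_k(n)=\frac1n\sum_{j=1}^{n}k^{\gcd(j,n)}
\end{equation}
such classes. In 1972, Mykkeltveit \cite{Myk} constructed an unavoidable set with exactly $N_k(n)$ elements and thereby proved a conjecture of Golomb \cite{Gol} on shift registers. A different construction was given by Champarnaud, Hansel and Perrin \cite{ChHaPe}. Unavoidable sets of this size are also known as minimum decycling sets of the de Bruijn graph.

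These sets are now used to sample DNA sequences, see \cite{MaDeKi,Pel}. One keeps only the factors that lie in the set. Unavoidability guarantees that no long stretch is skipped, and a small set gives a sparse sample. However, DNA can be read along either of its two strands, so a word and its reverse complement should be treated alike. Mar\c{c}ais, Elder and Kingsford \cite{MaElKi} showed that the usual way of identifying them can destroy the guarantee. They proposed two remedies: adapting an existing set, and designing a new one by an optimization procedure. Adding to Mykkeltveit's set the reverse complements of its elements gives a symmetric unavoidable set with at most $2N_k(n)$ words. To our knowledge, it has remained open how much of this factor $2$ is necessary, and for which $n$ the bound \eqref{eq:necklaces} itself can be attained.

In this article we answer both questions. Theorem \ref{thm:complement} gives, for every even $n$, an explicit unavoidable set with exactly $N_k(n)$ words that is closed under reverse complement. For odd $n$, the same construction gives at most
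$$
N_k(n)+\tfrac12k^{(n+1)/2}
$$
words. Theorem \ref{thm:classification} shows that some surplus is necessary for every odd $n\geq3$; we do not determine its exact value. In fact, that theorem lists all groups of symmetries that a minimum decycling set can have.

For ordinary reversal, the natural analogue of Mykkeltveit's theorem counts a word and its mirror image once. In Theorem \ref{thm:reversal} we prove this analogue for all $k$ and $n$: the minimum is the number of bracelets. Finally, Theorem \ref{thm:density} treats an arbitrary group of symmetries. Up to an exponentially small error, the least density of an invariant unavoidable set is $1/(n-1)$ if the morphisms of the group act transitively on the alphabet, and $1/n$ otherwise.

The constructions use Mykkeltveit's trigonometric sum together with a second sum, both described in Section \ref{sec:sums}. We also use the action of morphisms and antimorphisms on a graph of factors, with palindromes as the fixed vertices and edges. This technique appears in \cite{BaMaPe} for reversal and in \cite{PeSta} for finite groups. Examples are given in Section \ref{sec:examples}, and the article ends with some open problems.

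\section{Preliminaries}

Throughout, $\A$ is an alphabet with $k\geq2$ letters, $n\geq2$ is an integer, and $\A^n$ is the set of words of length $n$. The infinite word $xxx\ldots$ is denoted by $x^\omega$.

\subsection{Symmetries and palindromes}

A permutation $\sigma$ of $\A$ extends to words in two ways: as the \textit{morphism} $w_1\ldots w_m\mapsto\sigma(w_1)\ldots\sigma(w_m)$ and as the \textit{antimorphism} $w_1\ldots w_m\mapsto\sigma(w_m)\ldots\sigma(w_1)$. We call these mappings \textit{symmetries}. They form a finite group under composition.

The antimorphism that fixes every letter is the \textit{reversal} $R$. An antimorphism $\Theta$ is \textit{involutive} if $\Theta^2=\Id$. An involutive antimorphism that fixes no letter is a \textit{reverse complement}. The main example acts on the DNA alphabet by $\mathtt A\leftrightarrow\mathtt T$, $\mathtt C\leftrightarrow\mathtt G$. A word $w$ with $\Theta(w)=w$ is a \textit{$\Theta$-palindrome}, or simply a \textit{palindrome} if $\Theta=R$. If $\Theta$ is a reverse complement, then every $\Theta$-palindrome has even length.

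\subsection{The de Bruijn graph and conjugacy classes}

The \textit{de Bruijn graph} $\Gamma_n$ has vertex set $\A^{n-1}$ and edge set $\A^n$. An edge goes from its prefix of length $n-1$ to its suffix of length $n-1$. All paths and cycles are directed, and a loop counts as a cycle. An antimorphism $\Theta$ maps an edge $u\to v$ to an edge $\Theta(v)\to\Theta(u)$.

The words $xy$ and $yx$ are \textit{conjugate}. By a \textit{class} we mean a conjugacy class in $\A^n$. Conjugate words contain each letter equally often, so two of them with the same prefix of length $n-1$ are equal. A class is therefore the edge set of a cycle without repeated vertices, and we identify it with this cycle. Exactly $k$ classes pass through a vertex $u$. For each letter $a$, one of them enters $u$ by the edge $au$ and leaves by the edge $ua$.

\begin{lemma}\label{lem:stable}
Let $\Theta$ be an involutive antimorphism and let $C$ be a class with $\Theta(C)=C$. Denote the vertices of $C$, in cyclic order, by $v_i$, where $i$ is taken modulo $d=\#C$. Then there is an integer $c$ such that $\Theta(v_i)=v_{c-i}$ for all $i$. Moreover,
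\begin{itemize}
\item if $d$ is odd, then $\Theta$ fixes exactly one vertex and one edge of $C$;
\item if $d$ is even, then $\Theta$ fixes either two vertices and no edge of $C$, or two edges and no vertex.
\end{itemize}
\end{lemma}

\begin{proof}
The mapping $\Theta$ sends the cycle $C$ onto itself and reverses its direction, which gives the first claim. The vertex $v_i$ is fixed if and only if $2i\equiv c\pmod d$. The edge $v_i\to v_{i+1}$ is fixed if and only if $2i+1\equiv c\pmod d$. It remains to count the solutions.
\end{proof}

\subsection{Unavoidable sets}

A set $S\subset\A^n$ is \textit{unavoidable} if every infinite word over $\A$ has a factor in $S$. Equivalently, every cycle of $\Gamma_n$ has an edge in $S$. In particular, $S$ meets every class. We call an unavoidable set \textit{minimum} if it has $N_k(n)$ elements, i.e., if it meets every class exactly once.

For a group $G$ of symmetries, $\mu_G(n)$ denotes the least cardinality of an unavoidable subset of $\A^n$ closed under all elements of $G$. If $G=\{\Id,\Theta\}$, we write $\mu_\Theta(n)$. Let $p_\Theta(C)$ be the number of vertices of a class $C$ that are $\Theta$-palindromes.

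\begin{proposition}\label{prop:lower}
If $\Theta$ is an involutive antimorphism, then
$$
\mu_\Theta(n)\ \geq\ \sum_{C}\max\{1,p_\Theta(C)\},
$$
where the sum runs over all classes.
\end{proposition}

\begin{proof}
Let $S$ be unavoidable and closed under $\Theta$. Consider a path of positive length whose two ends are $\Theta$-palindromes. Followed by its image under $\Theta$, it forms a closed path. One of the two halves has an edge in $S$, and hence both do. If $p_\Theta(C)\geq1$, then the $\Theta$-palindromic vertices divide $C$ into $p_\Theta(C)$ edge-disjoint paths of this kind. If $p_\Theta(C)=0$, the class still meets $S$.
\end{proof}

\section{Two trigonometric sums}\label{sec:sums}

In this section we assume that $n\geq3$ and fix an injective mapping $h:\A\to\mathbb R$. For a vertex $u=u_1\ldots u_{n-1}$ put
$$
s(u)=\sum_{j=1}^{n-1}h(u_j)\sin\frac{2\pi j}{n}
\qquad\text{and}\qquad
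t(u)=\sum_{j=1}^{n-1}h(u_j)\Bigl(1-\cos\frac{2\pi j}{n}\Bigr).
$$
Let $\zeta=e^{2\pi i/n}$. For an edge $w=w_0w_1\ldots w_{n-1}$ put
$$
z(w)=\sum_{j=0}^{n-1}h(w_j)\zeta^j.
$$
Passing from $w$ to the next edge $w_1\ldots w_{n-1}w_0$ of its class multiplies $z$ by $\zeta^{-1}$. We call a class \textit{degenerate} if $z$ vanishes on it.

The sums $s$ and $z$ are those of Mykkeltveit \cite{Myk}, and the facts about them below are essentially his. We include the proofs, which also give what we need about $t$.

\begin{lemma}\label{lem:sums}
The following statements hold.
\begin{enumerate}
\item Every edge $u\to v$ satisfies
\begin{equation}\label{eq:step}
t(u)-t(v)=\bigl(s(u)+s(v)\bigr)\tan\frac{\pi}{n}.
\end{equation}
\item An edge $u\to v$ lies in a degenerate class if and only if $s(u)=s(v)=0$.
\item Distinct degenerate classes have no common vertex.
\item A nondegenerate class has $n$ vertices. In cyclic order, they form a nonempty block with $s>0$, at most one vertex with $s=0$, a nonempty block with $s<0$, and at most one vertex with $s=0$.
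\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=w_0\ldots w_{n-1}$ be an edge from $u$ to $v$. Write $z=z(w)$ and $m=\sum_jh(w_j)$. The coefficients in the definitions of $s$ and $t$ vanish for $j=0$ and $j=n$. Thus
$$
s(v)=\im z,\quad t(v)=m-\re z,\quad s(u)=\im(\zeta z),\quad t(u)=m-\re(\zeta z).
$$
Item 1 follows from the identity $1-\zeta=-i(1+\zeta)\tan\frac\pi n$. Since $\zeta$ is not real, the numbers $z$ and $\zeta z$ are both real only if $z=0$. This gives item 2.

For a vertex $u$ and distinct letters $a,b$ we have $z(au)-z(bu)=h(a)-h(b)\neq0$. Hence at most one class through $u$ is degenerate, which is item 3.

Along a nondegenerate class, $z$ runs through the vertices of a regular $n$-gon centered at the origin, and $s$ runs through their imaginary parts. This gives item 4.
\end{proof}

\begin{corollary}\label{cor:cycle}
If $s\geq0$ at all vertices of a cycle of $\Gamma_n$, or $s\leq0$ at all of them, then the cycle is a degenerate class.
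\end{corollary}

\begin{proof}
Adding \eqref{eq:step} over the edges of the cycle shows that the values of $s$ at its vertices have sum $0$. Hence they all vanish. By item 2 of Lemma \ref{lem:sums}, every edge of the cycle lies in a degenerate class. By item 3, consecutive edges lie in the same one.
\end{proof}

\section{Unavoidable sets closed under reverse complement}

Up to conventions, Mykkeltveit's set consists of the edges $u\to v$ with $s(u)>0\geq s(v)$ and of one edge from each degenerate class. Thus it cuts a nondegenerate class at the end of the block where $s>0$. For the mappings $h$ used below, a reverse complement exchanges the beginnings and the ends of these blocks. We therefore move the cut along the block, to the place where $t$ changes sign or comes closest to zero.

\begin{thm}\label{thm:complement}
Let $\Theta$ be a reverse complement. There exists an unavoidable set $S\subset\A^n$, closed under $\Theta$, that contains exactly one word from every class $C$ with $p_\Theta(C)=0$ and satisfies
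$$
\#S=N_k(n)\ \text{ for even } n,\qquad
\#S\leq N_k(n)+\tfrac12k^{(n+1)/2}\ \text{ for odd } n.
$$
\end{thm}

\begin{proof}
Choose an injective mapping $h:\A\to\mathbb R$ with $h(\Theta(a))=-h(a)$ for all $a\in\A$. If $n=2$, take
\begin{equation}\label{eq:two}
S=\{ab\mid a,b\in\A,\ h(a)\geq h(b)\}.
\end{equation}
This set is closed under $\Theta$ and meets every class once. It is unavoidable because $h$ cannot increase strictly along an infinite word.

Let $n\geq3$. The substitution $j\mapsto n-j$ in the two sums gives
\begin{equation}\label{eq:complement}
s(\Theta(u))=s(u)\qquad\text{and}\qquad t(\Theta(u))=-t(u).
\end{equation}
We assign a level $\lambda(u)\in\{-1,0,1\}$ to every vertex $u$ as follows:
\begin{itemize}
\item if $s(u)\leq0$ or $\Theta(u)=u$, then $\lambda(u)=0$;
\item otherwise, if $t(u)\neq0$, then $\lambda(u)=\sgn t(u)$;
\item in the remaining case, $\lambda(u)=1$ if $u$ precedes $\Theta(u)$ lexicographically, and $\lambda(u)=-1$ if not.
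\end{itemize}
By \eqref{eq:complement}, we have $\lambda(\Theta(u))=-\lambda(u)$. Call an edge $u\to v$ a \textit{descent} if $\lambda(u)>\lambda(v)$. The set of descents is closed under $\Theta$.

Next, we choose a set $D$, closed under $\Theta$, that consists of one word from each degenerate class. By \eqref{eq:complement} and item 2 of Lemma \ref{lem:sums}, $\Theta$ permutes the degenerate classes. From two classes exchanged by $\Theta$ we take any word of the first and its image. If $\Theta(C)=C$, then a word of $C$ contains $a$ and $\Theta(a)$ equally often for every letter $a$, so $n$ is even. Then no vertex is a $\Theta$-palindrome. By Lemma \ref{lem:stable}, some edge of $C$ is a $\Theta$-palindrome, and we take this edge.

Finally, let
$$
Q=\{u\in\A^{n-1}\mid \Theta(u)=u,\ s(u)>0\}.
$$
Let $S$ consist of the descents, the elements of $D$, and the edges that start or end in $Q$. This set is closed under $\Theta$.

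\begin{description}
\item[Unavoidability]\quad Suppose that a cycle has no edge in $S$. It has no descent, so $\lambda$ is constant on it. It does not visit $Q$, so either $\lambda\neq0$ and $s>0$ at all its vertices, or $\lambda=0$ and $s\leq0$ at all its vertices. By Corollary \ref{cor:cycle}, it is a degenerate class. Hence it has an edge in $D$, a contradiction.

\item[Cardinality]\quad On a degenerate class we have $s=0$ and $\lambda=0$. Its only edge in $S$ is the one in $D$.

Let $C$ be nondegenerate. By \eqref{eq:step}, the sum $t$ strictly decreases along the block of $C$ where $s>0$. In particular, it vanishes at most once in this block. If $C$ does not visit $Q$, the levels along $C$, in cyclic order, are therefore
$$
\underbrace{0,\ldots,0}_{\alpha},\ \underbrace{1,\ldots,1}_{\beta},\ \underbrace{-1,\ldots,-1}_{\gamma}
\qquad\text{with }\alpha\geq1\text{ and }\beta+\gamma\geq1.
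$$
There is exactly one descent. It goes from $0$ to $-1$ if $\beta=0$, from $1$ to $0$ if $\gamma=0$, and from $1$ to $-1$ otherwise.

If $C$ visits a vertex $u\in Q$, then $t(u)=0$ by \eqref{eq:complement}. The vertices of the block before $u$ have level $1$, and those after $u$ have level $-1$. Hence $S\cap C$ consists of the two edges of $C$ at $u$.

We have shown that a class visits $Q$ at most once, and that it meets $S$ twice if it visits $Q$ and once if not. As $k$ classes pass through each vertex,
$$
\#S=N_k(n)+k\cdot\#Q.
$$
\end{description}

If $n$ is even, then $Q$ is empty. If $n$ is odd, there are $k^{(n-1)/2}$ vertices that are $\Theta$-palindromes. The morphism $R\Theta$ permutes them and changes the sign of $s$. Hence $\#Q\leq\frac12k^{(n-1)/2}$.
\end{proof}

\begin{remark}
In applications one also cares about the longest path that avoids the set, see \cite{MaDeKi}. Let $n\geq4$ be even, and let $M$ be Mykkeltveit's set formed with the same $h$ and $D$. An edge of $M\setminus S$ goes from level $-1$ to level $0$. The level never decreases along a path avoiding $S$, so such a path has at most one edge in $M$. Thus, if paths avoiding $M$ have at most $L$ edges, then paths avoiding $S$ have at most $2L+1$ edges.
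\end{remark}

\section{Unavoidable sets closed under reversal}

A \textit{bracelet} is a set $C\cup R(C)$, where $C$ is a class. We denote the number of bracelets by $B_k(n)$. A set closed under reversal is a union of \textit{orbits} $\{w,R(w)\}$, and each orbit lies in one bracelet.

\begin{thm}\label{thm:reversal}
The least number of orbits in an unavoidable subset of $\A^n$ closed under reversal is $B_k(n)$. It is attained by a set that contains exactly one word from every class $C$ with $p_R(C)=0$.
\end{thm}

\begin{proof}
An unavoidable set meets every bracelet, so at least $B_k(n)$ orbits are needed. For the converse, it suffices to find an unavoidable set $S$, closed under reversal, such that every class $C$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $S\cap C$ is a single word;
\item[(b)] $S\cap C=\{au,ua\}$, where $a$ is a letter and $u$ is a palindrome.
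\end{enumerate}
Indeed, in case (b) we have $ua=R(au)$, so in both cases $S$ meets $C\cup R(C)$ in one orbit. For $n=2$ we may take $S=\A^2$.

Let $n\geq3$ and fix any injective mapping $h:\A\to\mathbb R$. Now $s(R(u))=-s(u)$, and so $R$ permutes the degenerate classes. We define levels $\lambda(u)\in\{-1,0,1\}$ in such a way that
\begin{equation}\label{eq:levels}
\lambda(R(u))=-\lambda(u),\qquad\text{and}\qquad \lambda(u)=0\ \Longleftrightarrow\ R(u)=u.
\end{equation}
If $s(u)\neq0$, put $\lambda(u)=\sgn s(u)$. The degenerate classes are vertex-disjoint and $s$ vanishes on them, so we may define $\lambda$ on each of them separately. At the same time we select some of their edges. Let $C$ be a degenerate class and $d=\#C$. By Lemma \ref{lem:stable}, one of three cases occurs.
\begin{itemize}
\item $R(C)\neq C$. Put $\lambda=1$ on one of the classes $C$, $R(C)$ and $\lambda=-1$ on the other. Select any word of $C$ and its reversal.

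\item $R(C)=C$ and an edge of $C$ is a palindrome. Select this edge. Number the vertices $v_1,\ldots,v_d$ in cyclic order so that the selected edge is $v_d\to v_1$. Then $R(v_i)=v_{d+1-i}$, and we put $\lambda(v_i)=\sgn(2i-d-1)$.

\item $R(C)=C$, no edge of $C$ is a palindrome, $d$ is even, and a vertex $v_0$ of $C$ is a palindrome. Select the two edges of $C$ at $v_0$. Let $v_1,\ldots,v_{d-1}$ be the vertices following $v_0$. Then $R(v_i)=v_{d-i}$ for $0<i<d$. We put $\lambda(v_0)=0$ and $\lambda(v_i)=\sgn(2i-d)$ for $0<i<d$.
\end{itemize}
These definitions agree with \eqref{eq:levels}. On the remaining vertices we choose $\lambda$ arbitrarily, subject to \eqref{eq:levels}.

Let $S$ consist of the selected edges and of the descents of $\lambda$. It is closed under reversal.

\begin{description}
\item[Unavoidability]\quad On a cycle with no edge in $S$, the level is constant. We have $s\geq0$ on level $1$, $s=0$ on level $0$, and $s\leq0$ on level $-1$. By Corollary \ref{cor:cycle}, the cycle is a degenerate class. But every degenerate class has a selected edge.

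\item[Conditions (a) and (b)]\quad In a degenerate class, $\lambda$ does not decrease along any edge that was not selected. Hence (a) holds in the first two cases above, and (b) holds in the third.

In a nondegenerate class, item 4 of Lemma \ref{lem:sums} gives a block of level $1$ and a block of level $-1$, separated on each side by at most one vertex. No descent occurs on the way from level $-1$ to level $1$. On the way from level $1$ to level $-1$ there is exactly one descent, unless there is a separating vertex $u$ of level $0$. In that case $u$ is a palindrome by \eqref{eq:levels}, and the descents are the two edges at $u$. So (a) or (b) holds again.
\end{description}
The set $S$ thus has all the required properties.
\end{proof}

For even $n$, the same set is also smallest when words are counted individually.

\begin{corollary}\label{cor:reversal}
If $n$ is even and $q$ is the largest odd divisor of $n$, then
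$$
\mu_R(n)=N_k(n)+\tfrac12\bigl(k^{n/2+1}-k^{(q+1)/2}\bigr).
$$
\end{corollary}

\begin{proof}
A class $C$ through a palindromic vertex $u$ contains both $au$ and $R(au)=ua$ for some letter $a$. Hence $R(C)=C$. By Lemma \ref{lem:stable}, we have $p_R(C)=1$ if $\#C$ is odd and $p_R(C)=2$ if $\#C$ is even.

In the previous proof, a class meets $S$ twice only if it has a palindromic vertex, and either has $n$ elements or falls under the third case. Since $n$ is even, such a class has even cardinality, so $p_R(C)=2$. Therefore $S$ attains the bound of Proposition \ref{prop:lower}. Writing $c_j$ for the number of classes with $p_R(C)=j$, we obtain $\mu_R(n)=N_k(n)+c_2$.

There are $k^{n/2}$ palindromic vertices and each lies on $k$ classes, so $c_1+2c_2=k^{n/2+1}$. By Lemma \ref{lem:stable}, $c_1$ equals the number of palindromes in $\A^n$ whose class has odd cardinality. These are the words $x^{n/q}$ where $x$ is a palindrome of length $q$. Hence $c_1=k^{(q+1)/2}$.
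\end{proof}

\section{Unavoidable sets closed under a group of symmetries}

We first show that Theorem \ref{thm:complement} accounts for almost all the symmetry a minimum unavoidable set can have. The obstruction is visible on words with two runs of letters.

\begin{lemma}\label{lem:runs}
Let $S\subset\A^n$ be a minimum unavoidable set and let $a,b$ be distinct letters. Then $S$ contains exactly one of the words $a^ib^{n-i}$ and $b^ia^{n-i}$ with $0<i<n$.
\end{lemma}

\begin{proof}
The listed words are the factors of length $n$ of $(a^{n-1}b^{n-1})^\omega$, so $S$ contains at least one of them. They lie in the union $F$ of the $n-1$ classes of the words $a^ib^{n-i}$, $0<i<n$. As $S$ is minimum, $\#(S\cap F)=n-1$.

For each $j$ with $1\leq j\leq n-2$, the word $(a^jb^{n-1-j})^\omega$ has a factor in $S$. This factor has the form $xc$, where $x$ is conjugate to $a^jb^{n-1-j}$ and $c$ is the first letter of $x$. Read cyclically, $xc$ arises from $x$ by doubling a letter, so $xc\in F$. Since $x$ determines $j$, we have found $n-2$ distinct words in $S\cap F$. Each of them begins and ends with the same letter, and so it is not one of the listed words. This leaves room for only one of those.
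\end{proof}

\begin{thm}\label{thm:classification}
Let $G\neq\{\Id\}$ be a group of symmetries. Then $\mu_G(n)=N_k(n)$ if and only if $G=\{\Id,\Theta\}$ for an involutive antimorphism $\Theta$, and one of the following holds:
\begin{itemize}
\item $n$ is even and $\Theta$ fixes no letter;
\item $n=2$ and $\Theta$ fixes exactly one letter.
\end{itemize}
\end{thm}

\begin{proof}
The first condition is sufficient by Theorem \ref{thm:complement}. Under the second one, there is still an injective mapping $h$ with $h(\Theta(a))=-h(a)$, and we take the set \eqref{eq:two}.

Conversely, let $S$ be a minimum unavoidable set closed under $G$. Suppose that $G$ contains a morphism $\varphi\neq\Id$, and choose a letter $a$ with $b=\varphi(a)\neq a$. The infinite word
$$
a^{n-1}\,\varphi(a)^{n-1}\,\varphi^2(a)^{n-1}\ldots
$$
has a factor in $S$. This factor equals $\varphi^j(a^ib^{n-i})$ for some $j$ and some $0<i<n$, so $a^ib^{n-i}\in S$. The same argument applied to $b$ and $\varphi^{-1}$ gives a word $b^{i'}a^{n-i'}\in S$ with $0<i'<n$. This contradicts Lemma \ref{lem:runs}.

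So the only morphism in $G$ is $\Id$. A product of two antimorphisms is a morphism, whence $G=\{\Id,\Theta\}$ with $\Theta$ an involutive antimorphism.

If $\Theta$ preserves a two-letter set $\{a,b\}$, then it permutes the words listed in Lemma \ref{lem:runs}. The one that lies in $S$ must then be a $\Theta$-palindrome. None of the listed words is an ordinary palindrome, so $\Theta$ cannot fix both $a$ and $b$. Hence $\Theta$ fixes at most one letter, and it exchanges some pair of letters $a,b$. For this pair, $\Theta(a^ib^{n-i})=a^{n-i}b^i$ and $\Theta(b^ia^{n-i})=b^{n-i}a^i$. Thus $n=2i$ is even.

Finally, suppose that $\Theta$ fixes a letter $c$ and $n=2m+2$ with $m\geq1$. The class of $ca^mcb^m$ passes through the two distinct $\Theta$-palindromes $a^mcb^m$ and $b^mca^m$. Proposition \ref{prop:lower} then gives $\#S>N_k(n)$, a contradiction.
\end{proof}

Although equality is rare, the cost of symmetry is always small. To first order it depends only on whether the morphisms of the group can take any letter to any other.

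\begin{thm}\label{thm:density}
Let $G$ be a group of symmetries and let $H$ be the subgroup of its morphisms. Put $\ell=n-1$ if $H$ acts transitively on $\A$, and $\ell=n$ otherwise. Then for all $n\geq3$,
$$
\frac1\ell\ \leq\ \frac{\mu_G(n)}{k^n}\ \leq\ \frac1\ell+2\ell\Bigl(1-\frac1k\Bigr)^{\ell/2-1}.
$$
\end{thm}

\begin{proof}
We prove the two inequalities separately.
\begin{description}
\item[Lower bound]\quad If $H$ is not transitive, we use $\mu_G(n)\geq N_k(n)\geq k^n/n$. Suppose that $H$ is transitive, and let $S$ be unavoidable and closed under $G$. To each pair $(x,\varphi)\in\A^{n-1}\times H$ assign the infinite word $x\,\varphi(x)\,\varphi^2(x)\ldots$, with positions numbered from $0$. Moving a factor of this word by $n-1$ positions to the right applies $\varphi$ to it. Hence an element of $S$ starts at one of the positions $j=0,\ldots,n-2$.

Fix such a position $j$ and a word $w=w_1\ldots w_n$. For a given $\varphi$, the word $w$ can start at $j$ only if $\varphi(w_1)=w_n$, and then $w$ determines $x$. By transitivity, exactly $\#H/k$ morphisms $\varphi\in H$ satisfy this condition. Counting the pairs $(x,\varphi)$, we get
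$$
k^{n-1}\cdot\#H\ \leq\ (n-1)\cdot\#S\cdot\frac{\#H}{k},
$$
which is the required bound.

\item[Upper bound]\quad We define a mapping $f:\A^n\to\{0,1\}^\ell$ and an involutive antimorphism $\Psi$ of binary words.
\begin{itemize}
\item If $G$ is not transitive on $\A$, choose one of its orbits. Let $f$ replace the letters of this orbit by $1$ and the other letters by $0$. Put $\Psi=R$.
\item If $G$ is transitive and $H$ is not, then $H$ has index $2$ in $G$. It has two orbits on $\A$, which are exchanged by every antimorphism of $G$. Let $f$ replace the letters of one orbit by $1$ and those of the other by $0$. Let $\Psi$ be the binary reverse complement.
\item If $H$ is transitive, let the $j$-th letter of $f(w_1\ldots w_n)$ be $1$ if $w_j\neq w_{j+1}$, and $0$ otherwise. Put $\Psi=R$. For $k=2$, the mapping $f$ is Lempel's homomorphism \cite{Lem}.
\end{itemize}
In each case, $f\varphi=f$ for all morphisms $\varphi\in G$, and $f\Theta=\Psi f$ for all antimorphisms $\Theta\in G$. Let $S_0\subset\{0,1\}^\ell$ be the unavoidable set closed under $\Psi$ given by Theorem \ref{thm:complement} or Theorem \ref{thm:reversal}. Then $S=f^{-1}(S_0)$ is closed under $G$. It is unavoidable, because the rule defining $f$ turns any infinite word over $\A$ into an infinite binary word, whose factors of length $\ell$ are the images of the factors of length $n$.

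Choose $w\in\A^n$ uniformly at random, so that $\#S/k^n$ is the probability that $f(w)\in S_0$. The letters of $f(w)$ are independent and identically distributed, and each of the two values has probability at most $r=1-1/k$. In the third case this holds because $w_{j+1}=w_j$ has probability $1/k$ whatever $w_1,\ldots,w_j$ are. In particular, conjugate binary words are equally likely.

Call a class in $\{0,1\}^\ell$ \textit{exceptional} if it has fewer than $\ell$ elements or passes through a $\Psi$-palindromic vertex. The set $S_0$ contains exactly one of the $\ell$ words of every other class. So the classes that are not exceptional contribute at most $1/\ell$ to the probability.

If the class of $f(w)$ is exceptional, then either $f(w)$ has a period $d\leq\ell/2$, or one of its $\ell$ cyclic shifts begins with a $\Psi$-palindrome of length $\ell-1$. These are at most $2\ell$ events. In each of them, the letters in a fixed set of at least $\ell/2-1$ positions are determined by the remaining letters. So each event has probability at most $r^{\ell/2-1}$.
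\end{description}
Adding the two contributions completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $\A=\{0,1\}$ and $n=4$, so that $N_2(4)=B_2(4)=6$. With $h(0)=-1$ and $h(1)=1$ we have
$$
s(u)=h(u_1)-h(u_3)\qquad\text{and}\qquad t(u)=h(u_1)+2h(u_2)+h(u_3).
$$
The degenerate classes are those of $0000$, $1111$ and $0101$. The vertices with $s>0$ are $110$ and $100$. In Theorem \ref{thm:complement} they receive the levels $1$ and $-1$, and we obtain the set
$$
\{0000,\ 1111,\ 0101,\ 1100,\ 1101,\ 0100\}.
$$
Theorem \ref{thm:reversal} gives the six orbits
$$
\{0000\},\ \{1111\},\ \{1001\},\ \{0101,1010\},\ \{0001,1000\},\ \{1011,1101\}.
$$
They contain nine words, in agreement with Corollary \ref{cor:reversal}.
\end{example}

\begin{example}
Let $\Theta$ be the binary reverse complement and $n=5$. Each of the four classes of $00011$, $00111$, $00101$ and $01011$ passes through two $\Theta$-palindromes. Since $N_2(5)=8$, Proposition \ref{prop:lower} gives $\mu_\Theta(5)\geq12$. This matches the upper bound of Theorem \ref{thm:complement}, so $\mu_\Theta(5)=12$.
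\end{example}

\begin{example}\label{ex:surplus}
For odd $n$, the surplus can be exponentially large. Let $\Theta$ be a reverse complement and let $n=3q$ with $q$ odd. Take a letter $a$, put $b=\Theta(a)$, and take a $\Theta$-palindrome $x$ of length $q-1$. The class of $axaxbx$ passes through the two distinct $\Theta$-palindromes $xaxbx$ and $xbxax$. There are $k^{(q+1)/2}$ words $axaxbx$ of this form, and a class contains at most $n$ of them. By Proposition \ref{prop:lower},
$$
\mu_\Theta(n)-N_k(n)\ \geq\ \frac1n\,k^{(n+3)/6}.
$$
\end{example}

\begin{example}
Let $\A=\{0,1\}$, let $n\geq3$, and let $G$ be the group of all four symmetries. Lempel's homomorphism $f:\A^n\to\A^{n-1}$ identifies each word with its complement and commutes with $R$. Every infinite binary word is the image of an infinite binary word under the same rule. Hence $S_0\mapsto f^{-1}(S_0)$ is a bijection from the unavoidable subsets of $\A^{n-1}$ closed under $R$ onto the unavoidable subsets of $\A^n$ closed under $G$, and it preserves the number of orbits. By Theorem \ref{thm:reversal}, the least number of $G$-orbits that form an unavoidable subset of $\A^n$ is exactly $B_2(n-1)$.
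\end{example}

\section{Open problems}

The results above leave the following questions unanswered.

\begin{enumerate}
\item What is the exact value of $\mu_\Theta(n)$ for a reverse complement $\Theta$ and odd $n$? For odd multiples of $3$, Theorem \ref{thm:complement} and Example \ref{ex:surplus} place the exponential growth rate of the surplus between $k^{1/6}$ and $k^{1/2}$. Does the surplus grow exponentially along the primes?

\item Corollary \ref{cor:reversal} gives $\mu_R(n)$ for even $n$. Is there a similar formula for odd $n$?

\item An unavoidable set closed under a group $G$ consists of at least as many $G$-orbits as $G$ has orbits on the set of classes. This bound is attained for reversal, and for reverse complement with even $n$. For which other groups is it attained?
\end{enumerate}

\end{document}
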